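\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
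\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Vanishing theorem on ball quotients]
{A vanishing theorem on ball quotients of any dimension and fake projective fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F17, 14G35, 14F08}

\begin{abstract}
Let $X$ be the quotient of the complex $n$-ball by a torsion-free congruence subgroup of the special unitary group of a division algebra. Assume that the algebra stays a division algebra at some finite place, and that no congruence condition is imposed there. Let $L$ be the tautological root of $K_X$. We prove that $\Omega_X^r(mL)$ has no cohomology whenever its Euler characteristic is zero. In particular $H^i(X,mL)=0$ for all $i$ and all $1\le m\le n$. The same vanishing holds on quotients of Drinfeld's space. It follows that all four fake projective fourfolds of Prasad and Yeung carry exceptional sequences of length 5, as conjectured by Galkin, Katzarkov, Mellit and Shinder.
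\end{abstract}

\maketitle

Throughout the paper $d=n+1$. A {\it fake projective space} is a smooth projective $n$-fold $X$ of general type whose Hodge numbers and Hilbert polynomial $\chi(X,mK_X)$ are those of $\bbP^n$ \cite{GKMS}. By Yau's theorem it is a quotient of the unit ball $\bbB\subset\bbP^n(\bbC)$. If $K_X=dL$, then $L,2L,\dots,nL$ have Euler characteristic zero, but Kodaira's theorem does not apply to them. Galkin, Katzarkov, Mellit and Shinder (\cite{GKMS}, Conjecture 3.1) conjectured that for some choice of the root $L$ these bundles are {\it acyclic}, i.e., have no cohomology in any degree.

Keum \cite{K} proved this for the fake projective planes with 21 or 9 automorphisms; see also \cite{GKMS}, \cite{GKS}. Fakhruddin \cite{F} proved it for three 2-adically uniformized planes, and Lai and Yeung \cite{LY} for 30 planes with non-trivial automorphisms. On a surface it is enough to show $H^0(X,2L)=0$. In higher dimension one must also control the intermediate cohomology, and we know of no earlier case of the conjecture. The known examples there are the four fourfolds of Prasad and Yeung \cite{PY2} and their complex conjugates.

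We prove a vanishing theorem in every dimension. It covers twisted differential forms as well as line bundles, and it assumes nothing about Betti numbers or automorphisms. We state its non-archimedean version first.

Let $F$ be a non-archimedean local field, and let $\bbH\subset\bbP^n_F$ be Drinfeld's space, the complement of all $F$-rational hyperplanes. If $\Gamma\subset\SL_d(F)$ is a torsion-free cocompact lattice, then $X=\Gamma\backslash\bbH$ is a smooth projective variety, and $\cO(-1)$ descends to a line bundle $L$ with $K_X=dL$.

\begin{theorem}\label{main} For every such $X=\Gamma\backslash\bbH$ and every $0\le r\le n$,
\begin{equation}\label{range}
H^i(X,\Omega^r_X(mL))=0\ \text{ for all } i,\quad\text{ if }\ m\neq0\ \text{ and }\ 0\le r+m\le n.
\end{equation}
\end{theorem}

The proof takes place on the special fibre of the semistable model. This idea was used by Fakhruddin \cite{F} for line bundles on his three surfaces. Grosse-Kl\"onne \cite{GK} had earlier studied integral models of equivariant bundles on $\bbH$ through their cohomology on one component of the special fibre.

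Now let $n\ge2$. Let $k$ be a totally real field, $\ell/k$ a totally imaginary quadratic extension, and $\cD$ a central division algebra of degree $d$ over $\ell$ with an involution $\iota$ of the second kind. Let $G=\SU(\cD,\iota)$. We make two assumptions.
\begin{enumerate}
\item[(a)] $G$ is $\SU(n,1)$ at one real place of $k$ and is compact at the others.
\item[(b)] There is a finite place $v$ of $k$, split in $\ell$, such that $\cD_w$ is a division algebra for $w\mid v$.
\end{enumerate}
Condition (b) is automatic when $d$ is a prime power. For a compact open subgroup $S\subset G(\bbA_f^v)$ put $\Lambda_S=G(k)\cap S$. Since $G(k_v)$ is compact, $\Lambda_S$ is a cocompact lattice in $\SU(n,1)$. These are the congruence subgroups with no condition at $v$.

\begin{theorem}\label{main2} Let $\Lambda\subset\SU(n,1)$ be a torsion-free lattice containing some $\Lambda_S$. Let $X=\Lambda\backslash\bbB$, and let $L$ be the descent of $\cO(-1)$, so that $K_X=dL$. For $0\le r\le n$, the bundle $\Omega_X^r(mL)$ is acyclic if and only if $m\ne0$ and $0\le r+m\le n$. In particular, for every $i$,
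$$H^i(X,L)=H^i(X,2L)=\dots=H^i(X,nL)=0.$$
\end{theorem}

If $\cD_w$ has invariant $1/d$, we use the $p$-adic uniformization of Rapoport and Zink \cite{RZ} and Varshavsky \cite{V}. What has to be shown is that the complex and the $p$-adic roots of $K_X$ match. For other invariants we change the division algebra by means of the trace formula. The theorem agrees with what one expects from slope bounds for Hecke operators on coherent cohomology (\cite{FP}, \cite{BP}), which we do not use. It gives back Keum's theorem for 21 automorphisms (Remark \ref{keum}).

\begin{corollary}\label{cor} Let $X$ be a fake projective space of dimension $n>2$ whose fundamental group is a congruence arithmetic group, for instance any of the four fourfolds of Prasad and Yeung. Then $n=4$, and there is a line bundle $L$ with $K_X=5L$ such that
$$\cO_X,\ -L,\ -2L,\ -3L,\ -4L$$
is an exceptional sequence on $X$.
\end{corollary}

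Thus the conjecture holds for every known fake projective space of dimension greater than 2. We have not decided whether a non-congruence one exists, so the conjecture for $n>2$ is not completely settled. Nor do we treat twists by torsion line bundles that stay non-trivial on every $\Lambda_S\backslash\bbB$.

\bigskip
{\bf Notation}
\begin{itemize}
\item $\cO_F$, $\pi$, $\bbF_q$, $p$: the ring of integers of $F$, a uniformizer, the residue field and its characteristic
\item $C$: the completion of an algebraic closure of $F$
\item $\bbA$, $\bbA_f$: the adeles and the finite adeles of $k$; a superscript $v$ omits the place $v$
\item $U$, $GU$: the unitary group and the group of unitary similitudes of $(\cD,\iota)$
\item $\Nrd$: the reduced norm
\item $\Omega^r_Y(\log)$: the $r$-forms with logarithmic poles along the whole boundary of $Y$
\end{itemize}

\section{Preliminaries}

\subsection{Blowing up the rational subspaces}
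Let $V$ be an $\bbF_q$-vector space of dimension $n+1$, and $\bbP(V)$ the space of its lines. Let $Y(V)$ be obtained from $\bbP(V)$ by blowing up the rational points, then the proper transforms of the rational lines, and so on (see \cite{I}, Section 4). Write $H$ for the pull-back of the hyperplane class. The boundary of $Y(V)$ is a simple normal crossing divisor, with one component $D_W$ for each subspace $0\ne W\subsetneq V$. Two components meet only if one subspace contains the other.

A basis $x_0,\dots,x_n$ of $V^*$ gives a chart with coordinates $t_i=x_i/x_{i-1}$. It is the open subset of affine $n$-space on which all the functions $1+\sum_{j>i}\alpha_jx_j/x_i$, $\alpha_j\in\bbF_q$, are invertible. On it, $t_i=0$ is the divisor $D_W$ with $W=\{x_i=\dots=x_n=0\}$. The chart depends only on this flag of subspaces, and these charts cover $Y(V)$.

We have $D_W\cong Y(W)\times Y(V/W)$, and the other boundary components cut out the boundaries of the two factors. The charts show that the fixed part of the linear system of hyperplanes containing $W$ is $\sum_{W'\subseteq W}D_{W'}$, and that its moving part is the pull-back of the hyperplane class of $\bbP(V/W)$. Hence
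\begin{equation}\label{normal}
\cO(H)|_{D_W}=\cO(H)\boxtimes\cO,\qquad
\cO(D_W)|_{D_W}=\cO\Big(H-\sum_{W'\subsetneq W}D_{W'}\Big)\boxtimes\cO(-H),
\end{equation}
and for a hyperplane $W_0\subset V$ there is a linear equivalence
\begin{equation}\label{hyp}
H\sim\sum_{W\subseteq W_0}D_W.
\end{equation}

\subsection{Drinfeld's space}\label{drinfeld}
For the following facts see \cite{M}, \cite{Ku} and \cite{I}, Section 6. The space $\bbH$ has a strictly semistable formal model $\widehat\bbH$ over $\cO_F$. The components $Y_M$ of its special fibre correspond to homothety classes of lattices $M$ in the space of linear forms on $F^d$. A lattice $M$ defines a morphism $\widehat\bbH\to{\rm Proj}({\rm Sym}\,M)$. Its restriction to $Y_M$ is the blow-up $Y(V)\to\bbP(V)$, where $V=(M/\pi M)^*$. The components meeting $Y_M$ are the $Y_{M'}$ with $\pi M\subsetneq M'\subsetneq M$. Here $Y_M\cap Y_{M'}=D_W$, where $W$ is the annihilator of $M'/\pi M$. So $\dim W$ is the length of $M/M'$.

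Fix a lattice $M_0$ and put $i(gM_0)={\rm val}(\det g)$ for $g$ acting linearly on the linear forms. Then $i(\pi M)=i(M)+d$, and $i(M')=i(M)+\dim W$ in the situation above. The class of $i(M)$ modulo $d$ is the {\it type} of $Y_M$. Distinct components of one type are disjoint.

A torsion-free cocompact lattice $\Gamma\subset\SL_d(F)$ preserves $i$ and acts freely on the set of components. The quotient $\Gamma\backslash\widehat\bbH$ is the completion of a strictly semistable projective scheme $\cX$ over $\cO_F$ with generic fibre $X$. Its special fibre is $\sum_{i\in\bbZ/d}\cX_i$, where $\cX_i$ is the union of the components of type $i$. Each $\cX_i$ is a disjoint union of copies of $Y(V)$. The bundle $\Omega^r_{\cX}(\log)$ of relative logarithmic forms restricts to $\Omega^r_{Y(V)}(\log)$ on each copy.

Let $\cP$ be the compact space of $F$-rational hyperplanes. A measure on $\cP$ is a finitely additive function on its compact open subsets.

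\begin{theorem}[\cite{J}]\label{units} Let $F$ have characteristic $0$. Then $\Pic(\bbH_C)=0$, and $\cO(\bbH_C)^\times/C^\times$ is equivariantly isomorphic to the group of $\bbZ$-valued measures $\nu$ on $\cP$ of total mass $0$. On an affinoid, the unit attached to $\nu$ is the limit of suitably scaled products $\prod_j l_j^{\nu(\cP_j)}$ over finer and finer partitions $\cP=\bigsqcup\cP_j$, where $l_j$ is an equation of a hyperplane in $\cP_j$.
\end{theorem}

By Kummer theory every $\mu_d$-torsor on $\bbH_C$ therefore has an equation $y^d=u$ with $u$ a unit. The torsor determines the measure of $u$ modulo $d$, and it is trivial exactly when this measure is $0$ modulo $d$.

\subsection{Unitary groups}
Let $\cC$ be a central simple algebra over a number field $E$, with an involution $*$ of the second kind. Let $E_0\subset E$ be the fixed field and $\epsilon_{E/E_0}$ the quadratic idele class character. Let $\Sigma(\cC)$ be the set of invertible $a=a^*\in\cC$ modulo the relation $a\sim g^*ag$, $g\in\cC^\times$.

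\begin{theorem}[Landherr; see \cite{S}, Chapter 10, and \cite{Ko1}, Section 2]\label{landherr} The map $\Sigma(\cC)\to\prod_u\Sigma(\cC_u)$, over the places $u$ of $E_0$, is injective. Its image consists of the families $(a_u)$ with $a_u\sim1$ for almost all $u$ and $\prod_u\epsilon_{E/E_0,u}(\Nrd a_u)=1$.
\end{theorem}

Local algebras with involution for $\ell/k$, almost all of them quasi-split, always come from a global one if $d$ is odd. If $d$ is even, the only condition is that a sum of local invariants in $\bbZ/2$ vanishes (\cite{C}, Section 2). A split place with Hasse invariant $s/d$ contributes $s$, which is odd for a division algebra. The signatures $(n,1)$ and $(d,0)$ contribute opposite parities. So each of the following changes can be made to $(\cD,\iota)$, leaving it the same at all other places.
\begin{enumerate}
\item[(i)] Replace the invariant of $\cD_w$ by $1/d$, where $w$ is a fixed place over $v$.
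\item[(ii)] Make the algebra split over $v$ and the involution definite at all real places.
\end{enumerate}
Let $G'\subset U'\subset GU'$ be the groups obtained by (ii), and put $F=k_v=\ell_w$. Then $U'(k_v)=\GL_d(F)$, and we identify $GU'(\bbA_f^v)$ with $GU(\bbA_f^v)$. Fix a field isomorphism $\bbC\cong C$ inducing $w$ on $\ell\subset\bbC$. Part (a) of the Main Theorem of \cite{V}, divided by the action of $GU(k_v)$, reads as follows.

\begin{theorem}[\cite{V}]\label{unif} Assume that $\cD_w$ has invariant $1/d$. For the compact open subgroups $R\subset GU(\bbA_f^v)$ there are isomorphisms of projective varieties
$$GU(k)\backslash\big(\bbB\times GU(\bbA_f^v)\big)/R\ \cong\ GU'(k)\backslash\big(\bbH_C\times GU(\bbA_f^v)\big)/R,$$
compatible with change of $R$ and with the action of $GU(\bbA_f^v)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Let $m\ge1$. Call a family of integers $a=(a_W)$ {\it $m$-admissible} if $0\le a_W\le m-1$ for all $W$, and $a_{W'}\ge a_W$ whenever $W'\subset W$. Put
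$$\cF_V(r,m,a)=\Omega^r_{Y(V)}(\log)\Big(-mH+\sum_Wa_WD_W\Big).$$

\begin{lemma}\label{local} Let $r\ge0$, $m\ge1$ and $r+m<\dim V$. If $a$ is $m$-admissible, then $\cF_V(r,m,a)$ is acyclic.
\end{lemma}

\begin{proof} We use induction on $\dim V=n+1$. For $n=0$ the statement is empty.

\medskip
(1) {\it The cohomology does not depend on $a$.}\\
Suppose $a\ne0$. Choose $W$ maximal with $a_W>0$ and put $c=a_W$. Lowering $a_W$ by one gives an $m$-admissible family $a'$ and an exact sequence
$$0\to\cF_V(r,m,a')\to\cF_V(r,m,a)\to\cF_V(r,m,a)|_{D_W}\to0.$$
The residue map makes $\Omega^r_{Y(V)}(\log)|_{D_W}$ an extension of $\Omega^{r-1}_{D_W}(\log)$ by $\Omega^r_{D_W}(\log)$. By \eqref{normal}, the last term of the sequence therefore has a filtration with quotients
$$\cF_W(r_1,m-c,a-c)\boxtimes\cF_{V/W}(r_2,c,0),\qquad r_1+r_2\in\{r-1,r\}.$$
Both $c$ and $m-c$ are positive, and $a-c$ is $(m-c)$-admissible on the proper subspaces of $W$. Moreover
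$$(r_1+m-c)+(r_2+c)<\dim W+\dim V/W.$$
So the induction hypothesis applies to at least one of the two factors, and each quotient is acyclic by the K\"unneth formula. Repeating this, we see that $\cF_V(r,m,a)$ and $\cF_V(r,m,0)$ have the same cohomology.

\medskip
(2) {\it Reduction to $m=1$.}\\
Let $m\ge2$ and fix a hyperplane $W_0$. Put $a_W=1$ if $W\subseteq W_0$ and $a_W=0$ otherwise. This family is $m$-admissible, and $\cF_V(r,m,a)\cong\cF_V(r,m-1,0)$ by \eqref{hyp}. By (1) it remains to treat $\cF_V(r,1,0)=\Omega^r_{Y(V)}(\log)(-H)$ for $r<n$.

\medskip
(3) {\it The case $m=1$.}\\
Fix a line $P\subset V$, and write $Y=Y(V)$, $Y'=Y(V/P)$. For the chart given by $x_0,\dots,x_n$, let $j$ be the largest index with $x_j|_P\neq0$. Subtracting multiples of $x_j$ from the $x_i$ with $i<j$ does not change the chart, so we may assume $x_i|_P=0$ for all $i\ne j$. These $x_i$ give a chart of $Y'$. In the two charts, the projection from $P$ omits $t_1$ if $j=0$, omits $t_n$ if $j=n$, and otherwise replaces $t_j,t_{j+1}$ by their product.

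Thus the projection is a morphism $f:Y\to Y'$, and it is a log smooth family of nodal curves with generic fibre $\bbP^1$. The horizontal boundary components are $D_P$ and the $D_W$ for hyperplanes $W\not\supset P$. They are disjoint sections lying in the smooth locus of $f$. Let $\Delta$ be the sum of these $D_W$. We have an exact sequence
$$0\to f^*\Omega^r_{Y'}(\log)\to\Omega^r_Y(\log)\to f^*\Omega^{r-1}_{Y'}(\log)\otimes\omega_f(D_P+\Delta)\to0.$$
Twist it by $-H=-D_P-f^*H'$, where $H'$ is the hyperplane class of $Y'$. Since $Rf_*\cO_Y=\cO_{Y'}$ and $D_P$ is a section, $Rf_*\cO(-D_P)=0$. So the first term becomes acyclic, and this finishes the case $r=0$. For $r\ge1$, the direct image of the last term is
$$\cF_{V/P}(r-1,1,0)\otimes Rf_*\omega_f(\Delta).$$
We have $Rf_*\omega_f=\cO_{Y'}[-1]$, and $\omega_f(\Delta)/\omega_f\cong\cO_\Delta$ by the residue. Hence $Rf_*\omega_f(\Delta)$ is an iterated extension of shifts of $\cO_{Y'}$. By induction $\cF_{V/P}(r-1,1,0)$ is acyclic, so the last term is acyclic too.
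\end{proof}

\bigskip
{\bf Proof of Theorem \ref{main}.}

\medskip
Serre duality exchanges $(r,m)$ with $(n-r,-m)$, so we may assume $m\ge1$ and $r+m\le n$.

For a lattice $M$, let $\cL_M$ be the pull-back to $\widehat\bbH$ of $\cO(-1)$ on ${\rm Proj}({\rm Sym}\,M)$. Its inverse is generated by $M$. These line bundles agree after inverting $\pi$, and $\cL_{\pi M}=\pi^{-1}\cL_M$. Let $\pi M\subsetneq M'\subsetneq M$. At the generic point of $Y_{M'}$, every element of $M'\setminus\pi M'$ generates $\cL_{M'}^{-1}$, and $\pi M$ contains such an element. Hence
\begin{equation}\label{adj}
\cL_{M'}=\pi^{-1}\cL_M\quad\text{at the generic point of }Y_{M'}.
\end{equation}

Let $\phi:\bbZ\to\bbZ$ satisfy $\phi(i+d)=\phi(i)+m$. Then $\pi^{\phi(i(M))}\cL_M^{\otimes m}$ depends only on the homothety class of $M$. As $\widehat\bbH$ is regular, $\cO(-m)$ has a unique invertible model which equals $\pi^{\phi(i(M))}\cL_M^{\otimes m}$ at the generic point of $Y_M$ for every $M$. This model is $\SL_d(F)$-equivariant, so it descends to a line bundle $\cN_\phi$ on $\cX$ extending $mL$. By \eqref{adj}, its restriction to $Y_M$ with $i(M)=i$ is
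\begin{equation}\label{restr}
\cO\Big(-mH+\sum a_WD_W\Big),\qquad a_W=m+\phi(i)-\phi(i+\dim W).
\end{equation}

Put $\phi_0(i)=m\lfloor i/d\rfloor$. For $1\le j\le d$, let $\phi_j$ be obtained from $\phi_0$ by adding $1$ on the residue classes $-1,\dots,-j$ modulo $d$. Write $\cN_j=\cN_{\phi_j}$. Then
$$\cN_0\supset\cN_1\supset\dots\supset\cN_d=\pi\cN_0,\qquad \cN_j/\cN_{j+1}=\cN_j|_{\cX_{-j-1}}.$$
For $\phi=\phi_j$ and $i=-j-1$, where $0\le j<d$, formula \eqref{restr} gives $a_W=m-1$ if $\dim W\le j$ and $a_W=0$ otherwise. This family is $m$-admissible. By Lemma \ref{local} each $\Omega^r_\cX(\log)\otimes\cN_j/\cN_{j+1}$ is acyclic.

It follows that multiplication by $\pi$ is bijective on every cohomology group of $\Omega^r_\cX(\log)\otimes\cN_0$. These groups are finitely generated $\cO_F$-modules, so they vanish by Nakayama's lemma. Inverting $\pi$ gives \eqref{range}. \qed

\section{Proof of Theorem \ref{main2}}

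By Hirzebruch proportionality,
$$\chi(X,\Omega_X^r(mL))=(-1)^nL^n\cdot\chi(\bbP^n,\Omega^r(-m)).$$
By Bott's formula the right side is non-zero outside the range in \eqref{range}. This proves the ``only if'' part.

The cohomology of a bundle injects into that of its pull-back to a finite \'etale cover. So it is enough to prove \eqref{range} on $X_S=\Lambda_S\backslash\bbB$ for all sufficiently small $S$.

\subsection{The case of invariant $1/d$}
The comparison of automorphic bundles in \cite{V} is stated for bundles on which the centre acts trivially, and $L$ is not one of them. Varshavsky remarks that his method extends over $\bbC$. We give a separate proof of what we need, based on the following lemma.

\begin{lemma}\label{torsor} Let $F$ have characteristic $0$. Let $J\subset\GL_d(F)$ be a dense subgroup which meets some split maximal torus in a dense subgroup. Let $T$ be a $\mu_d$-torsor on $\bbH_C$. Assume that every element of $J$ lifts to an automorphism of the torsor $T$, and that commuting elements have commuting lifts. Then $T$ is trivial.
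\end{lemma}

\begin{proof} Let $\nu$ be the $\bbZ/d$-valued measure of $T$. It is invariant under $J$. A compact open subset of $\cP$ has an open stabilizer, so $\nu$ is invariant under $\GL_d(F)$. Call a translate of the standard polydisc $\cO_F^n\subset\cP$ a {\it box}. All boxes have the same measure, represented by an integer $c$. Every compact open set is a finite disjoint union of boxes, so we must show $d\mid c$.

A box is a disjoint union of $q$ boxes, hence $d\mid(q-1)c$. Write $d=p^se$ with $p\nmid e$. Then $p^s\mid c$, and it remains to show $e\mid c$. Replace $T$ by the $\mu_e$-torsor $T/\mu_{p^s}$.

Take coordinates $x_0,\dots,x_n$ which diagonalize the torus. Choose numbers $1=\rho_0>\rho_1>\dots>\rho_n>|\pi|$ in $|C^\times|$. Let $Z\subset\bbP^n_C$ be the affinoid of points having coordinates with
$$|x_j|=\rho_j,\qquad|\pi|\rho_n\le|x_n|\le\rho_n,\qquad|x_n-\lambda\pi x_j|\ge|\pi|\rho_j$$
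for all $j<n$ and $\lambda\in\mu_{q-1}$. It is connected, because it is fibred over a product of circles and each fibre is an annulus with finitely many open discs removed. A {\it principal unit} is a function $1+h$ with $|h|<1$. Since $p\nmid e$, it is the $e$-th power of a principal unit. Write $g\approx g'$ if $g/g'$ is a non-zero constant times a principal unit.

The $\rho_j$ are distinct modulo $|F^\times|$. So a non-zero $F$-linear form $l$ in $x_0,\dots,x_{n-1}$ has a unique largest term $\beta x_j$ on $Z$, and $l\approx x_j$. Furthermore
$$x_n+l\approx\begin{cases}x_j&\text{if }|\beta|\ge1,\\
x_n-\lambda\pi x_j&\text{if }\beta\equiv-\lambda\pi \bmod \pi^2,\ \lambda\in\mu_{q-1},\\
x_n&\text{if }|\beta|\le|\pi|^2.\end{cases}$$
In particular $Z\subset\bbH_C$. For fixed $j$ and $\lambda$, the forms $x_n+\sum_{i<n}\alpha_ix_i$ in the middle case are those with
$$\alpha_i\in\pi^2\cO_F\ \ (i<j),\qquad\alpha_j\in-\lambda\pi+\pi^2\cO_F,\qquad\alpha_i\in\pi\cO_F\ \ (i>j).$$
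They make up a box. By Theorem \ref{units}, the restriction $T|_Z$ therefore has an equation
$$y^e=u,\qquad u=x_0^{e_0}\cdots x_n^{e_n}\prod_{j<n}g_j^c,\qquad g_j=x_n^{q-1}-(\pi x_j)^{q-1},$$
for some integers $e_j$.

Let $\zeta$ generate $\mu_{q-1}$. Choose diagonal elements $\sigma,\tau\in J$ whose entries are, up to factors in $1+\pi\cO_F$, equal to $(\zeta,1,\dots,1)$ and $(1,\dots,1,\pi)$. Let $\tilde\sigma,\tilde\tau$ be commuting lifts. The element $\sigma$ preserves $Z$, and $\sigma^*u\approx u$. Since $Z$ is connected, $\tilde\sigma^*y\approx y$ over $Z$, with one constant on the whole of $Z$.

Let $Z_0\subset Z$ be the connected affinoid where $|x_n|=\rho_n$. Then $\sigma Z_0=Z_0$ and $\tau Z_0\subset Z$. On $Z_0$ we have $g_j\approx x_n^{q-1}$ and $\tau^*g_j\approx x_j^{q-1}$. Hence, over $Z_0$,
$$\tilde\tau^*y\approx zy,\qquad z=(x_0\cdots x_{n-1}/x_n^n)^{c(q-1)/e}.$$
Now compare $\tilde\sigma^*\tilde\tau^*y$ with $\tilde\tau^*\tilde\sigma^*y$. The constants cancel, and we find that $\sigma^*z/z$ is a principal unit. Thus $\zeta^{c(q-1)/e}=1$, that is, $e\mid c$.
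\end{proof}

\bigskip
{\bf Proof of Theorem \ref{main2} when $\cD_w$ has invariant $1/d$.}

\medskip
Let $\ell^1\subset\ell^\times$ be the group of elements of norm $1$ over $k$, and put
$$\cG=\{g\in U(\bbA_f^v):\Nrd g\in\ell^1\}.$$
At a real place the determinant of a unitary group is onto the circle. By the Hasse principle for $G$ and $G'$, both $U(k)$ and $U'(k)$ therefore map onto $\ell^1$. So $\cG=U(k)G(\bbA_f^v)=U'(k)G(\bbA_f^v)$. For small $S\subset G(\bbA_f^v)$, the group $\Gamma_S=G'(k)\cap S$ is a torsion-free cocompact lattice in $\SL_d(F)$. Strong approximation gives
$$X_S=U(k)\backslash(\bbB\times\cG/S),\qquad X'_S:=\Gamma_S\backslash\bbH_C=U'(k)\backslash(\bbH_C\times\cG/S).$$
Thus $\cG$ acts on both towers. It also acts on the line bundles $L$ and $L'$ that $\cO(-1)$ induces on them.

By Chevalley's theorem, a unit of $\ell$ away from $v$ which is close enough to $1$ adelically away from $v$ is the $d$-th power of such a unit, also close to $1$. Apply this to reduced norms. It shows that for each $S$ there is an $R$ with $GU(k)\cap R\subset\ell^\times\Lambda_S$ and $GU'(k)\cap R\subset\ell^\times\Gamma_S$. Hence $\varprojlim X_S$ and $\varprojlim X'_S$ are the identity components of the limits of the two sides in Theorem \ref{unif}. The group $GU(\bbA_f^v)$ permutes the components transitively. After changing its identification with $GU'(\bbA_f^v)$ by an inner automorphism, we obtain isomorphisms $X_S\cong X'_S$ compatible with $\cG$.

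Both $L$ and $L'$ are $d$-th roots of the canonical bundle. So $N=L'\otimes L^{-1}$ is a $\cG$-equivariant line bundle on the tower, and $N^{\otimes d}$ has a nowhere vanishing section $s$. The $d$-th roots of $s$ form a $\mu_d$-torsor $T\subset N$. As the $X_S$ are connected and projective, each $g\in\cG$ multiplies $s$ by a constant. After rescaling by a constant, the action of $g$ on $N$ preserves $T$. The lifts obtained in this way from commuting elements commute.

The map $\bbH_C\to\varprojlim X_S'$ is equivariant for $J=U'(k)\subset\cG$. Unitary groups and their maximal tori are rational, by the Cayley transform, and so satisfy weak approximation. Thus $J$ is dense in $\GL_d(F)$ and contains an element with $d$ distinct eigenvalues in $F$. The centralizer of that element is a maximal torus split at $v$, whose $k$-points are dense in its $F$-points. By Lemma \ref{torsor} the pull-back of $T$ to $\bbH_C$ is trivial.

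Now $\Gamma_S$ permutes the $d$ sections of this pull-back. Let $\Gamma$ be the kernel of the action. Then $T$ is trivial on the finite \'etale cover $\Gamma\backslash\bbH_C$ of $X_S$, so $L\cong L'$ there. By Theorem \ref{main}, the vanishing \eqref{range} holds on this cover, hence on $X_S$. \qed

\subsection{The case of an arbitrary invariant}
Changing the invariants of a division algebra to get isospectral quotients is an idea of Lubotzky, Samuels and Vishne \cite{LSV}, who used it for inner forms of $\textup{PGL}_d$. For our unitary groups it works because they have no endoscopy, as Kottwitz observed \cite{Ko3}. The next lemma is the form of his observation that we need.

Let $P\in\ell[x]$ be monic and irreducible, of degree $d/b$ for an integer $b$. Let $Z_P\subset U$ be the $k$-variety of elements $\gamma$ with $P(\gamma)=0$ and with reduced characteristic polynomial $P^b$. As $\cD$ is a division algebra, $U(k)$ is the disjoint union of the sets $Z_P(k)$.

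\begin{lemma}\label{classes} The map of sets of conjugacy classes $Z_P(k)/U(k)\to Z_P(\bbA)/U(\bbA)$ is bijective.
\end{lemma}

\begin{proof} We may assume $Z_P(\bbA)\neq\emptyset$. Then $x\mapsto x^{-1}$ extends the conjugation of $\ell$ to the field $E=\ell[x]/(P)$. Let $E_0$ be its fixed field. The local points show that all local indices of $\cD\otimes_\ell E$ divide $b$. So its index divides $b$, and $E$ embeds in $\cD$. The involution of $E$ extends to an involution $*$ of $\cD$ (\cite{KMRT}, Theorem 4.14), and $\iota(y)=h^{-1}y^*h$ for some $h=h^*$. Let $\cC$ be the centralizer of $E$ in $\cD$.

By the Skolem--Noether theorem a point of $Z_P(k)$ has the form $g^{-1}xg$. Such an element is unitary for $\iota$ exactly when $h=g^*ag$ with $a\in\cC$. In this way $Z_P(k)/U(k)$ is identified with the fibre of $\Sigma(\cC)\to\Sigma(\cD)$ over $h$. The same holds over each completion $k_u$. For almost all $u$, Lang's theorem shows that the integral points of $Z_P$ form one orbit under the integral points of $U$, with $a\sim1$. So $Z_P(\bbA)/U(\bbA)$ is the set of families $(a_u)$ in the local fibres with almost all $a_u\sim1$.

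For such a family, $N_{E_0/k}(\Nrd_\cC a_u)=\Nrd_\cD a_u$ equals $\Nrd_\cD h$ modulo local norms from $\ell$. Since $\epsilon_{E/E_0}=\epsilon_{\ell/k}\circ N_{E_0/k}$ and $\Nrd_\cD h\in k^\times$, the product condition of Theorem \ref{landherr} holds. Hence $(a_u)$ comes from a unique $a\in\Sigma(\cC)$. By the injectivity in the same theorem, applied to $\cD$, this $a$ lies over $h$.
\end{proof}

Identify $U(k_v)$ with $\cD_w^\times$, and let $R_v$ be the unit group of the maximal order. For a compact open subgroup $R\subset U(\bbA_f^v)$ put
$$\mathcal H(\cD,R)=L^2\big(U(k)\backslash U(\bbA)/RR_v\big).$$
This is a unitary representation of $U(k\otimes\mathbb R)$. Let $\cD_1$, with unitary group $U_1$, be obtained from $\cD$ by the change (i) of Section 1.3. We identify $U_1(\bbA^v)$ with $U(\bbA^v)$.

\begin{proposition}\label{transfer} The representations $\mathcal H(\cD,R)$ and $\mathcal H(\cD_1,R)$ are isomorphic.
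\end{proposition}

\begin{proof} By the linear independence of characters it suffices to compare the traces of $f=f_\infty\otimes1_R\otimes1_{R_v}$ and of its analogue on $U_1$, for all smooth compactly supported $f_\infty$. The quotient $U(k)\backslash U(\bbA)$ is compact, so the trace of $f$ is
\begin{equation}\label{trace}
\sum_\gamma{\rm vol}\big(I_\gamma(k)\backslash I_\gamma(\bbA)\big)\int_{I_\gamma(\bbA)\backslash U(\bbA)}f(g^{-1}\gamma g)\,dg.
\end{equation}
Here $\gamma$ runs over the conjugacy classes of $U(k)$, $I_\gamma$ is the centralizer, and we use Tamagawa measures.

Consider a polynomial $P$ with $Z_P(\bbA^v)\ne\emptyset$. The set $Z_P(k_v)$ is one conjugacy class if $P$ is irreducible over $\ell_w$, and is empty otherwise. This is true for every division algebra of degree $d$ over $\ell_w$. So Lemma \ref{classes} gives a bijection $\gamma\leftrightarrow\gamma_1$ between the conjugacy classes of $U(k)$ and of $U_1(k)$, under which $\gamma$ and $\gamma_1$ are conjugate in $U(\bbA^v)$.

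The groups $I_\gamma$ and $I_{\gamma_1}$ are inner forms of each other, so their Tamagawa numbers agree \cite{Ko2}. Transporting invariant volume forms by the inner twists, we factor the measures on $U,U_1$ and on $I_\gamma,I_{\gamma_1}$ into compatible local measures. The orbital integrals away from $v$ are then equal.

At $v$ the centralizer is $\cC_w^\times$, where $\cC_w$ is a division algebra of degree $b$ over $E_w=\ell_w[x]/(P)$. As $R_v$ is normal, the orbital integral is $0$ unless $P(0)$ is a unit at $w$. In that case it equals
$${\rm vol}(\cC_w^\times\backslash\cD_w^\times)=f(E_w/\ell_w)\cdot\frac{{\rm vol}(R_v)}{{\rm vol}(R_v\cap\cC_w^\times)},$$
where $f(E_w/\ell_w)$ is the residue degree. For compatible measures, the volume of the unit group of a local division algebra is determined by the discriminant and the residue field of its maximal order. These depend only on the centre and the degree. Hence the sums \eqref{trace} for $U$ and $U_1$ agree term by term. The two volumes of $RR_v$ agree as well, which proves the proposition.
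\end{proof}

\bigskip
{\bf End of the proof of Theorem \ref{main2}.}

\medskip
Given $S$, choose a neat $R$ with $R\cap G(\bbA_f^v)\subset S$. Put
$$X(\cD,R)=U(k)\backslash\big(\bbB\times U(\bbA_f)/RR_v\big).$$
This is a finite disjoint union of quotients of $\bbB$ by groups $U(k)\cap gRR_vg^{-1}$. The reduced norm of an element of such a group is a unit all of whose conjugates have absolute value $1$. It is thus a root of unity, and equals $1$ by neatness. Since $G(k_v)\subset R_v$, every component has the form $X_{S'}$, and one of them covers $X_S$. The components of $X(\cD_1,R)$ have the same form for $\cD_1$, so they satisfy \eqref{range} by Section 3.1.

The Dolbeault Laplacian of the homogeneous bundle $\Omega^r(mL)$ is an invariant differential operator. The dimension of its kernel on $X(\cD,R)$ therefore depends only on the representation $\mathcal H(\cD,R)$. By Proposition \ref{transfer},
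\begin{equation}\label{equal}
h^i\big(X(\cD,R),\Omega^r(mL)\big)=h^i\big(X(\cD_1,R),\Omega^r(mL)\big)
\end{equation}
for all $i,r,m$. Hence \eqref{range} holds on $X(\cD,R)$, and so on $X_S$. \qed

\begin{remark} For $X$ as in Theorem \ref{main2}, the ring of automorphic forms $\bigoplus_{m\ge0}H^0(X,mL)$ is Gorenstein. Indeed, outside the middle degree a quotient $\Gamma\backslash\bbH_C$ has the Betti numbers of $\bbP^n$ (\cite{SS}, Section 5). By Section 3.1 and \eqref{equal}, we get $H^i(X,\cO_X)=0$ for $0<i<n$. Together with Theorem \ref{main2}, Serre duality and Kodaira vanishing, this gives $H^i(X,mL)=0$ for $0<i<n$ and every integer $m$. So the ring is Cohen--Macaulay, and it is Gorenstein because $K_X=dL$ (\cite{GW}, Chapter 5).
\end{remark}

\begin{remark}\label{keum} Let $X$ be a fake projective plane with 21 automorphisms. By \cite{PY1} and \cite{CS}, its fundamental group is normal of index $7$ in a group $\Lambda_S$, and the torsion of $\Pic(X)$ is killed by $2$. Theorem \ref{main2}, applied to a smaller $S$, shows that the quotient group of order $7$ fixes no non-zero vector of $H^0(X,2L)$. An automorphism of order $3$ permutes its non-trivial characters in orbits of length $3$. So $H^0(X,2L)\ne0$ would force $h^0(X,2L)\ge3$ and $h^0(X,4L)\ge5$, whereas $h^0(X,4L)=3$. This last count is that of \cite{K} and \cite{GKMS}. All ample generators of $\Pic(X)$ have the same double, so Serre duality and Riemann--Roch now give Theorem 0.1 of \cite{K}.
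\end{remark}

\section{Exceptional sequences on a fake projective fourfold}

Let $X=\Pi\backslash\bbB$ be an arithmetic fake projective space of dimension $n>2$. By \cite{PY2}, Theorems 1 and 2, we have $n=4$, $k=\bbQ$ and $\ell=\bbQ(\sqrt{-7})$, and $\cD$ is a division algebra of degree $5$ ramified exactly over $2$. So (a) and (b) hold with $v=2$. The group $\Pi$ lies in the normalizer $\bar\Gamma\subset\textup{PU}(4,1)$ of a group $\Lambda=G(\bbQ)\cap\prod_pP_p$, where each $P_p$ is parahoric. Here $P_2=G(\bbQ_2)$, so $\Lambda$ is one of the groups $\Lambda_S$. It has trivial centre, and we regard it as a subgroup of $\bar\Gamma$. We call $\Pi$ a {\it congruence group} if $\Pi\cap\Lambda$ is a congruence subgroup of $G(\bbQ)$.

The four examples of \cite{PY2}, Section 5, have $\Pi=\Lambda$. Two of them have invariants $\pm1/5$ over $2$ and two have invariants $\pm2/5$, so both parts of Section 3 are needed for them.

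\begin{lemma}\label{cong} If $\Pi$ is a congruence group, then $\Pi=\Lambda$.
\end{lemma}

\begin{proof} By \cite{PY2}, 2.8 and 2.9, the orbifold Euler characteristic of $\Lambda$ is $5\mathcal R\prod_pe'(P_p)$, where
$$\mathcal R=2^{-4}\zeta(-1)L_{\ell|\bbQ}(-2)\zeta(-3)L_{\ell|\bbQ}(-4)
=\frac1{16}\cdot\frac1{12}\cdot\frac{16}{7}\cdot\frac1{120}\cdot32=\frac1{315}.$$
The integers $e'(P_p)$ are given in \cite{PY2}, 2.1--2.3. We have $e'(P_2)=315$. For odd $p$ we have $e'(P_p)=1$ if $P_p$ is hyperspecial, or if $p=7$ and $P_p$ is special. In the other cases $e'(P_p)\ge(p^5+1)/(p+1)$ for $p\neq7$, and $e'(P_7)\ge7^2+1$. So $e'(P_p)\ge50$ in these cases. Let $s$ be the number of odd primes where they occur.

The index $[\bar\Gamma:\Lambda]$ divides $5^{s+1}$ (\cite{PY2}, 2.5 and 2.9). Since $X$ has Euler number $5$,
$$[\bar\Gamma:\Lambda]=[\bar\Gamma:\Pi]\prod_{p\ne2}e'(P_p)\ge50^s.$$
Hence $s=0$, and $[\bar\Gamma:\Pi]=[\bar\Gamma:\Lambda]$ divides $5$.

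Suppose $\Pi\ne\Lambda$. Then $\Lambda\Pi=\bar\Gamma$, so $\Pi\cap\Lambda$ has index $5$ in $\Lambda$. By strong approximation $\prod_pP_p$ acts continuously and transitively on five letters. So the image of some $P_p$ in the symmetric group $S_5$ has order divisible by $5$. However, the composition factors of the finite quotients of $P_2$ are cyclic of order $2$ or $31$. Those of $P_7$ are $\textup{PSp}_4(\bbF_7)$ or cyclic of order $2$ or $7$. Every other $P_p$ is perfect, and its only non-abelian composition factor is $\textup{PSL}_5(\bbF_p)$ or $\textup{PSU}_5(\bbF_p)$, so its image in $S_5$ is trivial. This is a contradiction.
\end{proof}

\bigskip
{\bf Proof of Corollary \ref{cor}.}

\medskip
By Lemma \ref{cong}, Theorem \ref{main2} applies to $X$, and $K_X=5L$. Every line bundle on $X$ is exceptional, because $h^{0,i}(X)=0$ for $i>0$. For $0\le j<j'\le4$ and every $i$,
$${\rm Ext}^i(-j'L,-jL)=H^i(X,(j'-j)L)=0.$$
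So the sequence is exceptional. \qed

\medskip
We obtain a semi-orthogonal decomposition
$$D^b(X)=\langle\cO_X,-L,-2L,-3L,-4L,\ \mathcal A\rangle.$$
By \cite{GKMS}, Corollary 3.2, the category $\mathcal A$ is non-zero and has zero Hochschild homology.

The cases $r>0$ of Theorem \ref{main2} show that Beilinson's orthogonality relations on $\bbP^4$ also hold on $X$. Namely, for $0\le j,r\le4$,
$${\rm Ext}^i\big(-jL,\ \Omega_X^r(-rL)\big)=\begin{cases}\bbC&\text{if }i=j=r,\\0&\text{otherwise.}\end{cases}$$
For $j\ne r$ this is the theorem with $m=j-r$. For $j=r$ it is given by the Hodge numbers of $X$.

\end{document}
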